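# Query Efficient Structured Tensor Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to find a near-optimal approximation to an unknown order-$k$ tensor from a given family $\mathcal F$ using partial contractions. A query leaves a permitted set of modes open and contracts every other mode with a vector. For matrices, Amsel et al. showed that about $\sqrt{\log|\mathcal F|}$ matrix-vector products are necessary and sufficient. We determine the exponent for every order and every collection of permitted sets that covers the modes. If $\rho$ is the fractional cover number of the collection, then a $(1+\epsilon)$-approximation takes $(\log|\mathcal F|)^{1-1/\rho+o(1)}$ queries in the worst case, for fixed $\epsilon$. Non-adaptive Gaussian queries attain this bound. For tensor-vector products the answer is exactly $\Theta((\log|\mathcal F|)^{1-1/k})$.

For linear families of dimension $q$, we give a polynomial time algorithm with pure relative error that uses $\tilde O((q/\epsilon)^{1-1/\rho})$ queries, and we prove that this is optimal in both $q$ and $\epsilon$ up to logarithms. The main tool for finite families is a dimension-free Shearer inequality for metric entropy.

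## 1 Introduction

How many contractions does it take to fit a structured model to an unknown tensor? The question arises whenever a tensor is cheap to apply and expensive to form. Higher derivatives of maps defined by differential equations are a typical example [ACG20].

Let $A\in\mathbb R^{n_1\times\cdots\times n_k}$. For $S\subseteq[k]$ and vectors $x=(x_a)_{a\notin S}$, let $A_S(x)$ be the tensor of order $|S|$ obtained by contracting each mode $a\notin S$ with $x_a$. We call it a *slice*. A *query model* is a collection $\mathcal Q$ of nonempty subsets of $[k]$ whose union is $[k]$. A query has the form
$$(S,x)\ \longrightarrow\ A_S(x),\qquad S\in\mathcal Q .$$
Products with a matrix and its transpose correspond to $k=2$ and $\mathcal Q=\{\{1\},\{2\}\}$.

### 1.1 Tensor Approximation

We measure error in the Frobenius norm $\|\cdot\|$ and assume nothing about $A$.

**Problem 1.** Given a family $\mathcal F$ and query access to $A$, find $\tilde B\in\mathcal F$ with
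$$\|A-\tilde B\|\le\gamma\cdot\mathrm{OPT},\qquad \mathrm{OPT}=\min_{B\in\mathcal F}\|A-B\|.$$

Amsel et al. [A+25] began the study of this problem for general matrix families. They obtained $\gamma=3+\epsilon$ with $\tilde O(\sqrt{\log|\mathcal F|}/\epsilon^2)$ adaptive queries and proved a nearly matching lower bound. An update to their paper announces $\gamma=1+\epsilon$. They also showed that the complexity is linear in $\log|\mathcal F|$ if the transpose is unavailable.

Thus the exponent depends on the form of access. We ask:

> *What property of a query model determines the cost of structured approximation?*

The answer is the *fractional cover number* of $\mathcal Q$. By linear programming duality it has two descriptions:
$$\rho=\min\Big\{\sum_{S\in\mathcal Q}\lambda_S:\ \lambda\ge0,\ \sum_{S\ni a}\lambda_S\ge1\ \ \forall a\Big\}
=\max\Big\{\sum_{a}u_a:\ u\ge0,\ \sum_{a\in S}u_a\le1\ \ \forall S\in\mathcal Q\Big\}.\tag{1}$$

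| Open modes | $\rho$ | Exponent $1-1/\rho$ |
|---|---|---|
| either side of a matrix | $2$ | $1/2$ |
| any one of $k$ modes (tensor-vector products) | $k$ | $1-1/k$ |
| any $j$ of $k$ modes | $k/j$ | $1-j/k$ |
| any $w$ consecutive modes | $\lceil k/w\rceil$ | $1-1/\lceil k/w\rceil$ |
| two adjacent modes on a 5-cycle | $5/2$ | $3/5$ |

### 1.2 Our Contributions

The order and the query model are fixed throughout. No query bound depends on the dimensions $n_a$.

**Upper Bound.** Our main result also allows noise. At a known *noise level* $\nu\ge0$, each query is answered for $A+Z$, where $Z$ is a fresh independent copy of a mean-zero random tensor with $\mathbb E\|Z\|^2\le\nu^2$. Exact queries have $\nu=0$.

**Theorem 1 (Finite families).** *Fix any $p>\rho$. For tensor-vector products with $k\ge2$, one may also take $p=\rho=k$. Let $N\ge1$, $|\mathcal F|\le e^N$ and $\epsilon\in(0,1]$. There is an algorithm that makes $O(N^{1-1/p}/\epsilon^2)$ non-adaptive queries with Gaussian vectors and, with probability at least $9/10$, returns $\tilde B\in\mathcal F$ with*
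$$\|A-\tilde B\|^2\le\mathrm{OPT}^2+\epsilon(\mathrm{OPT}+\nu)^2 .$$

With exact queries this is a $(1+\epsilon)$-approximation. The theorem concerns queries only. One of its decision rules comes from a minimax argument, and we claim no bound on running time.

**Beyond Finite Families.** For linear families the algorithm is explicit and efficient.

**Theorem 2 (Linear families).** *Let $\mathcal F$ be a $q$-dimensional subspace, given by a basis, and let $\epsilon\in(0,1]$. There is an algorithm that makes*
$$O\big((q/\epsilon)^{1-1/\rho}\log^{3k}(2q/\epsilon)\big)$$
*exact non-adaptive queries and returns a $(1+\epsilon)$-approximation with probability at least $9/10$. If $\mathcal Q$ consists of all sets of size $j<k$, then $O((q/\epsilon)^{1-j/k})$ queries suffice. The algorithm uses $\mathrm{poly}(n_1\cdots n_k,1/\epsilon)$ arithmetic operations and singular value decompositions.*

**Lower Bound.** The exponent cannot be improved in any query model.

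**Theorem 3 (Lower bounds).** *In each case below, there is a family for which every adaptive algorithm with success probability $9/10$ needs the stated number of queries.*

* *(a) For $\gamma\ge2$, $N\ge C\log\gamma$ and $|\mathcal F|\le e^N$, a $\gamma$-approximation needs $\Omega((N/\log\gamma)^{1-1/\rho})$ exact queries.*
* *(b) For $\nu=1$, $\epsilon\le1/10$, $N\ge1$ and $|\mathcal F|\le e^N$, the guarantee of Theorem 1 needs $\Omega(N^{1-1/\rho}/\epsilon^2)$ queries.*
* *(c) For sufficiently small $\epsilon$ and a linear family of any dimension $q$, a $(1+\epsilon)$-approximation needs $\Omega((q/\epsilon)^{1-1/\rho})$ exact queries.*

So noisy tensor-vector products have complexity $\Theta(N^{1-1/k}/\epsilon^2)$ for finite families. Exact queries with $j$ open modes have complexity $\Theta((q/\epsilon)^{1-j/k})$ for linear families. The special case $k=2$ covers the questions in [A+25] on adaptivity, and on relative error and running time for linear families.

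### 1.3 Additional Related Work

**Matrices.** Musco and Ramesh [MR26] characterize the query complexity of each sparsity pattern up to a logarithm, at constant accuracy. Gallmeier and Otto [GO26] treat matrices whose rows lie in prescribed subspaces. Camaño et al. [CEMT25] learn linear families from bilinear queries.

**Tensors.** Algorithms based on contractions are known for particular formats, including Tucker decompositions [GOS10] and tensor trains [ACG20, ACCG26]. We know of no published characterization for general families of order three or more.

**Techniques.** Fractional covers bound the size of a set in terms of its projections, by Shearer's inequality and its relatives [CGFS86, Fin92, AGM13]. Our Theorem 4 is a version for metric entropy that uses random slices.

Lemma 2 is a weighted-majority [LW94] form of the dichotomy in [A+25]: either a query removes many candidates, or many candidates predict its answer. Section 2.5 combines posterior sampling [RV16], minimax duality as in [BDKP15], chaining with information [AAV18], Maurey's empirical method [Pis81], and Gaussian observations as in stochastic localization [Eld13]. Section 3 uses Smolyak's construction [Smo63] in the manner of multi-index Monte Carlo [HNT16].

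### 1.4 Notation

Positive constants $c,C$ may change between occurrences. They depend only on $\mathcal Q$, $p$ and any fixed parameters named in a statement. "Gaussian" means standard Gaussian. For Gaussian $x$ we have $\mathbb E\|T_S(x)\|^2=\|T\|^2$.

A random tensor $\xi$ is *$\tau$-subgaussian* if $\mathbb E e^{\langle U,\xi\rangle}\le e^{\tau^2\|U\|^2/2}$ for all $U$. Such a tensor has mean zero. Conditional expectation preserves the parameter $\tau$. By Hölder's inequality, parameters add under sums, even of dependent tensors.

We use the Carbery–Wright inequality [CW01, Theorem 8] and hypercontractivity [Jan97, Chapter 5] in the following form.

**Fact 1.** *Let $f$ be a vector-valued polynomial of degree at most $k$ in independent Gaussians, with $s^2=\mathbb E\|f\|^2>0$. Then $\Pr[\|f\|\le\theta s]\le C\theta^{1/k}$ for all $\theta>0$, and $\mathbb E\|f\|^4\le9^ks^4$.*

## 2 Finite Family Tensor Approximation

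For $x=(x_1,\dots,x_k)$, write
$$T[x]=|\mathcal Q|^{-1/2}\,(T_S(x))_{S\in\mathcal Q}.$$
A *sample* is a pair $(x,y)$, where $x$ is Gaussian and $y$ is the possibly noisy value of $A[x]$. It costs $|\mathcal Q|$ queries and satisfies
$$\mathbb E[y\mid x]=A[x],\qquad \mathbb E\|y-B[x]\|^2\le\|A-B\|^2+\nu^2\quad\text{for every }B.$$
Each step of the algorithm uses fresh samples. We fix an optimal $B^*\in\mathcal F$ and put $\sigma=\mathrm{OPT}+\nu$.

### 2.1 Proof Overview

Suppose a random slice of a tensor can be described approximately with $r$ bits. We show that the whole tensor can then be described approximately with $O(r^p)$ bits. Consequently, while $N$ bits of uncertainty remain, a sample should reveal about $N^{1/p}$ of them.

We use this in two ways. A *thinning* step divides $\log|\mathcal F|$ by a large constant, at the price of a constant factor in the error. A *refinement* step turns any constant factor approximation into a $(1+\epsilon)$-approximation. The algorithm thins, recurses and then refines. Since it refines at every level, the losses do not accumulate.

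### 2.2 Two Basic Tools

**Lemma 1 (One sample).** *Each of the following holds with probability at least $0.999$.*

* *(a) A minimizer $B_0\in\mathcal F$ of $\|y-B[x]\|$ satisfies $\|A-B_0\|\le C|\mathcal F|^k\sigma$.*
* *(b) For a fixed $B$, the number $D=\|y-B[x]\|+\nu$ satisfies $c_0(\|A-B\|+\nu)\le D\le C(\|A-B\|+\nu)$, where $c_0>0$ is a constant.*

*Proof.* By Markov's inequality we may assume $\|y-A[x]\|\le C\nu$ and $\|y-B^*[x]\|\le C\sigma$. By Fact 1 and a union bound, we may also assume
$$\|(A-B)[x]\|\ge(C|\mathcal F|)^{-k}\|A-B\|\qquad\text{for all }B\in\mathcal F.$$
Since $\|(A-B_0)[x]\|\le\|y-B^*[x]\|+C\nu$, part (a) follows. In (b), the upper bound is Markov's inequality. The lower bound follows from $c\|A-B\|\le\|(A-B)[x]\|\le D+C\nu$. ∎

**Lemma 2 (Reweighting).** *Let $\mathcal G$ be a set of at most $e^N$ functions with values in a Euclidean space, and let $r\ge1$. Let $(x,y),(x^1,y^1),\dots,(x^m,y^m)$ be i.i.d. with any distribution. There is a randomized rule that maps the last $m$ pairs to a distribution $\mu$ on $\mathcal G$ such that, for each $g^*\in\mathcal G$,*
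$$\mu\{g:\ \|g(x)-g^*(x)\|\le2\|y-g^*(x)\|\}\ge e^{-r}\tag{2}$$
*holds except with probability at most $N/(mr)+1/r$.*

*Proof.* Give every function weight one initially. Let $\mu_t$ be the normalized weights before step $t$. Call $g$ *exceptional* at step $t$ if
$$\mu_t\{g':\ \|y^t-g'(x^t)\|\le\|y^t-g(x^t)\|\}<e^{-r}.$$
Multiply the weight of each exceptional function by $e^r$.

The exceptional functions have total mass less than $e^{-r}$, as one sees by considering the one farthest from $y^t$. So the total weight at most doubles in each step. Hence $g^*$ is exceptional at most $(N+m)/r$ times. When it is not exceptional, the triangle inequality gives (2) for $(\mu_t,x^t,y^t)$. This triple has the same law as $(\mu_t,x,y)$. Output $\mu_t$ for a uniformly random $t$. ∎

We will also use that $\lceil e^r/\beta\rceil$ independent draws from a distribution hit any given set of mass at least $e^{-r}$, except with probability $e^{-1/\beta}\le\beta$. We call this *sampling a list*.

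### 2.3 A Shearer Inequality for Metric Entropy

Let $T$ be a random tensor with finite support. We write $h_S(T;\delta,\beta)\le r$ if there are lists $\mathcal L_S(\omega)$ of at most $e^r$ tensors each such that
$$\Pr_{T,\omega}\big[\operatorname{dist}(T_S(\omega),\mathcal L_S(\omega))>\delta\big]\le\beta .$$
Here $\omega=(x_a)_{a\notin S}$ is Gaussian and independent of $T$. For $S=[k]$ there is a single list, which approximately covers $T$. Since the support is finite, optimal lists can be chosen semialgebraically, and hence measurably. By averaging, lists that use extra independent randomness can be replaced by deterministic ones.

**Theorem 4.** *Let $\mathcal S$ be a finite family of subsets of $[k]$, with repetitions allowed. Let $\lambda_S\ge0$ satisfy $\sum_{S\ni a}\lambda_S\ge1$ for all $a$. For all $\eta,\beta\in(0,1)$ there are $\beta',C>0$ with the following property. If $1\le r_S\le r$ and $h_S(T;\delta,\beta')\le r_S$ for all $S\in\mathcal S$, then*
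$$h_{[k]}(T;C\delta,\beta)\le Cr^{k\eta}V,\qquad V=\prod_{S\in\mathcal S}r_S^{\lambda_S}.$$
*If $\mathcal S$ consists of the $k$ singletons, then the right side can be replaced by $Cr^k$.*

*Proof.* We use induction on $k$. For $k=1$, the smallest $r_S$ with $S=\{1\}$ is at most $V$.

Let $k\ge2$, and write $T(z)$ for the contraction of the last mode with $z$. Put
$$r_0=\min_{S\ni k}r_S,\qquad J=\lceil1/\eta\rceil,\qquad R_b=r_0^{b/J}.$$
We encode the slices $T(z)$ in $J$ blocks of increasing length. Each block makes later slices cheaper to encode. Precisely, we prove the following for $b=0,\dots,J-1$.

> $(P_b)$ For every $\alpha>0$, if $\beta'$ is small enough, then there are a label $\ell(T)$ taking at most $\exp(Cr^{k\eta}V)$ values and lists $\mathcal M(\ell,z)$ of size at most $\exp(Cr^{(k-1)\eta}V/R_b)$ such that, for Gaussian $z$,
> $$\Pr_{T,z}\big[\operatorname{dist}(T(z),\mathcal M(\ell(T),z))>C\delta\big]\le\alpha .$$

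The constants may depend on $\alpha$.

**Reduction to slices.** It is enough to find, for every $\alpha>0$, a label of this size with the following property. For each $S$, the slice $T(z)_{S\setminus\{k\}}(\omega)$ is within $C\delta$ of a list determined by $(\ell(T),z,\omega)$, except with probability $O(\alpha)$. The logarithm of the list size must be at most $Cr_S/R_b$ if $k\in S$, and at most $r_S$ otherwise. The constant in $O(\alpha)$ depends only on $|\mathcal S|$.

To see that this suffices, condition on $(\ell(T),z)$. Fix any $\beta''>0$. By Markov's inequality, all the conditional failure probabilities are at most $\beta''$, outside an event of probability $O(\alpha/\beta'')$. Apply the theorem in order $k-1$ to the conditional law of $T(z)$, using the sets $S\setminus\{k\}$ and the same weights. Since $\sum_{S\ni k}\lambda_S\ge1$, the resulting list has the size required in $(P_b)$. Choosing $\beta''$ small and then $\alpha$ smaller makes the total failure probability as small as we wish.

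For $k\notin S$, the given lists already have the required property. For $k\in S$ and $b=0$, use a constant label and contract the members of $\mathcal L_S(\omega)$ with $z$. Markov's inequality bounds the resulting error. This proves $(P_0)$.

**Encoding a block.** Let $1\le b\le J$, and assume $(P_{b-1})$ with $\beta'\le\alpha$. Let $\hat T(z)$ be the member of $\mathcal M(\ell(T),z)$ nearest to $T(z)$. Draw Gaussian vectors $z_1,\dots,z_m$, where $m=\lceil KR_b\rceil$ and $K\ge1$ is a constant. Define
$$\ell'(T)=\big(\ell(T),\hat T(z_1),\dots,\hat T(z_m)\big).$$
Since $R_b/R_{b-1}\le r^\eta$, for fixed $z_i$ this label takes at most $\exp(Cr^{k\eta}V)$ values.

Fix $S\ni k$. View each $g\in\mathcal L_S(\omega)$ as the linear function $z\mapsto g(z)$. Let $g^*$ be the member nearest to $T_S(\omega)$, and put $y(z)=\hat T(z)_{S\setminus\{k\}}(\omega)$. By two applications of Markov's inequality, there is a constant $C_1$ such that, except with probability $4\alpha$,
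$$g^*(z)\text{ and }y(z)\text{ are both within }C_1\delta\text{ of }T(z)_{S\setminus\{k\}}(\omega).\tag{3}$$
Given $(T,\omega)$, the pairs $(z_i,y(z_i))$ are i.i.d. They can be computed from the $z_i$, $\omega$ and $\ell'(T)$.

**Predicting a new slice.** Suppose $b<J$. Given $(T,\omega)$, apply Lemma 2 to $\mathcal L_S(\omega)$, with parameter $r_S/(\alpha R_b)\ge1/\alpha$ in place of $r$. Its failure probability is at most $2\alpha$. Sample a list from the resulting distribution, with failure probability $\alpha$, and evaluate its members at $z$.

The logarithm of the list size is at most $Cr_S/R_b$. By (2) and (3), the list contains a point within $5C_1\delta$ of $T(z)_{S\setminus\{k\}}(\omega)$, except with probability $7\alpha$. Fix the $z_i$ and the extra randomness so that the sum of these failure probabilities over $S$ is at most its mean. The reduction above now gives $(P_b)$.

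**Decoding.** Suppose $b=J$, and take $S\ni k$ with $r_S=r_0$. By Fact 1, for a small constant $\theta$, each $g$ satisfies
$$\|(g-g^*)(z)\|\ge\theta\|g-g^*\|\tag{4}$$
with probability at least $9/10$. Take $K$ large. By Hoeffding's inequality and a union bound over the $e^{r_0}$ list members, except with probability $\alpha$, every $g$ satisfies (4) at more than half of the $z_i$.

Say that $g$ *fits* if $\|g(z_i)-y(z_i)\|\le2C_1\delta$ for at least three quarters of the indices. By (3) and Markov's inequality, $g^*$ fits except with probability $16\alpha$. If $g$ and $g^*$ both fit, they agree within $4C_1\delta$ at half of the indices or more. One of these indices satisfies (4), so $\|g-g^*\|\le4C_1\delta/\theta$.

Choose the first list member that fits, or zero if none does. This gives an estimate of $T_S(\omega)$ from $(\ell'(T),\omega)$ with error at most $C\delta$, except with probability $18\alpha$. Fix the $z_i$ so that this bound holds.

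Call $T$ *good* if its estimate fails with probability at most $1/4$ over $\omega$. Then $T$ is good except with probability $72\alpha$, which we make at most $\beta$. Two good tensors with the same label satisfy $\|(T-T')_S(\omega)\|\le C\delta$ with probability at least $1/2$. By Fact 1, $\|T-T'\|\le C\delta$. One good tensor from each label class therefore forms the desired list.

For singletons, take all $r_S=r$ and use $J=1$. By induction the lists in $(P_0)$ have size $\exp(Cr^{k-1})$. The single block has length $O(r)$, so there are at most $\exp(Cr^k)$ labels. ∎

We use Theorem 4 through the following consequence. Let $(\mu_x)$ be a measurable family of distributions on the space of responses. For a small constant $\beta_0$, call a tensor $B$ *$(r,\delta)$-popular* if
$$\Pr_x\big[\mu_x\{v:\|v-B[x]\|\le\delta\}<e^{-r}\big]\le\beta_0 .$$

**Corollary 1.** *There are constants $\beta_0,C$ such that, for $r\ge1$ and $\delta>0$, every $C\delta$-separated set of $(r,\delta)$-popular tensors has at most $\exp(Cr^p)$ members.*

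*Proof.* Let $T$ be uniform on a finite separated set. Sample a list from each $\mu_x$ and retain the components indexed by $S$. Fixing the unused vectors $(x_a)_{a\in S}$ by averaging gives $h_S(T;C\delta,2\beta_0)\le Cr$.

Apply Theorem 4 with optimal weights from (1), $\beta=1/2$ and $\eta\le(p-\rho)/k$, or use its last assertion for singletons. Half of the set is covered by $\exp(Cr^p)$ balls of radius $C\delta$. If the separation constant is large enough, each ball contains at most one member. ∎

### 2.4 Thinning the Family

**Lemma 3 (Thinning).** *Fix $K\ge1$. There are $N_0,C$ such that, if $N\ge N_0$ and $|\mathcal F|\le e^N$, then $CN^{1-1/p}$ samples suffice to construct $\mathcal F'\subseteq\mathcal F$ with $|\mathcal F'|\le e^{N/K}$. With probability at least $0.99$, it contains a tensor within $C\sigma$ of $A$.*

*Proof.* Compute $B_0$ by Lemma 1(a), and then $D$ by Lemma 1(b) with $B=B_0$. If $D=0$, return $\{B_0\}$. Otherwise, except with probability $0.002$, we have $c_0\sigma\le D\le e^{CN}\sigma$. So one of the $O(N)$ scales $\delta_i=2^{-i}D/c_0$, $0\le i\le CN$, lies in $[\sigma,2\sigma]$.

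Choose $r=cN^{1/p}$ so that the bound in Corollary 1 is at most $e^{N/(2K)}$. Put $\beta=\beta_0/4000$, and take $N_0$ large enough that $r\ge1/\beta$. Apply Lemma 2 to the functions $B[x]$, $B\in\mathcal F$, using $m=\lceil N/(\beta r)\rceil$ samples. Let $\mu_x$ be the law of $B[x]$ for $B\sim\mu$.

For $B^*$, inequality (2) fails with probability at most $2\beta$. So with probability at least $0.999$ over $\mu$, it fails on a fresh sample with probability at most $\beta_0/2$. Also $\|y-B^*[x]\|\le\sigma\sqrt{2/\beta_0}$ except with probability $\beta_0/2$. Hence $B^*$ is $(r,C\delta_i)$-popular at the correct scale.

At each scale, select a maximal set of popular members of $\mathcal F$ with the separation in Corollary 1. Let $\mathcal F'$ be the union of these sets and $\{B_0\}$. It contains a tensor within $C\sigma$ of $B^*$. Its size is $O(N)e^{N/(2K)}\le e^{N/K}$ for large $N_0$. ∎

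### 2.5 Refining a Constant Factor Approximation

Call a law $P$ of $(x,y)$ a *source with mean $T_P$* if $x$ is Gaussian, $\mathbb E[y\mid x]=T_P[x]$, and $\mathbb E\|y\|^2\le2$. Mixtures of sources are sources. The next lemma says that a mean can correlate with a subgaussian tensor only if a single sample is informative.

**Lemma 4 (Information inequality).** *Let $Y$ be a random variable, and let $P_Y$ be a source with mean $T_Y$ for each value of $Y$. Put $P=\mathbb EP_Y$ and $\mathcal I=\mathbb E\,\mathrm{KL}(P_Y\|P)$. If $\xi=\xi(Y)$ is $\tau$-subgaussian, $0<\tau\le1$, and $\|\xi\|\le1$ almost surely, then*
$$\mathbb E\langle T_Y,\xi\rangle\le C\tau^{1/p}\sqrt{\mathcal I}.$$

*Proof.* We may assume $0<\mathcal I<\infty$. For $\kappa>0$, consider the deterministic set
$$\mathcal K(\kappa)=\{T_Q-T_P:\ Q\text{ is a source with }\mathrm{KL}(Q\|P)\le\kappa\}.$$

**Radius.** Fact 1 and Cauchy–Schwarz give
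$$\|T_Q-T_P\|\le C\,\mathbb E_x\|(T_Q-T_P)[x]\|\le C\int\|y\|\,|dQ-dP|\le C\Big(\int(\sqrt{dQ}-\sqrt{dP})^2\Big)^{1/2}\le C\sqrt\kappa .$$
Also $\|T_Q-T_P\|\le2\sqrt2$.

**Covering.** For every $r\ge1$, we claim that $\mathcal K(\kappa)$ has a net of radius $C\sqrt{\kappa/r}$ and size at most $\exp(Cr^p)$. If $\kappa\ge r$, one point suffices.

Otherwise put $J=\lceil r/\kappa\rceil$. Let $\mu_x$ be the law of the average of $J$ independent draws from the conditional distribution $P_x$ of $y$. Fix a source $Q$ with $\mathrm{KL}(Q\|P)\le\kappa$. Outside a set of $x$ of probability $\beta_0$,
$$\mathbb E_Q[\|y\|^2\mid x]\le4/\beta_0,\qquad \mathrm{KL}(Q_x\|P_x)\le2\kappa/\beta_0 .$$
For such $x$, let $E$ be the event that the average of $J$ draws is within $\sqrt{8/(\beta_0J)}$ of $T_Q[x]$. Chebyshev's inequality gives $Q_x^{\otimes J}(E)\ge1/2$. The data processing inequality gives
$$Q_x^{\otimes J}(E)\,\log\frac1{P_x^{\otimes J}(E)}\le J\,\mathrm{KL}(Q_x\|P_x)+\log2\le Cr .$$
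So $T_Q$ is $(Cr,C\sqrt{\kappa/r})$-popular. The claim follows from Corollary 1.

**Chaining.** Use these nets for $r=2^i$, where $0\le i\le i_0=\lceil(2/p)\log_2(1/\tau)\rceil$. Write each member of $\mathcal K(\kappa)$ as a sum of differences between its successive net approximations, starting from zero, plus a remainder.

Level $i$ has at most $\exp(C2^{ip})$ differences, each of norm at most $C\sqrt\kappa\,2^{-i/2}$. By the subgaussian tail bound, the maximum of their absolute inner products with $\xi$ has $L^4$ norm at most $C\tau\sqrt\kappa\,2^{i(p-1)/2}$. We bound the remainder using $\|\xi\|\le1$. Since $p>1$,
$$\Big\|\sup_{U\in\mathcal K(\kappa)}|\langle U,\xi\rangle|\Big\|_{L^4}\le C\sqrt\kappa\,\big(\tau2^{i_0(p-1)/2}+2^{-i_0/2}\big)\le C\sqrt\kappa\,\tau^{1/p}.\tag{5}$$

Finally, $\mathbb E\langle T_Y,\xi\rangle=\mathbb E\langle T_Y-T_P,\xi\rangle$, because $\xi$ has mean zero. Let $l\ge0$ be the least integer with $\mathrm{KL}(P_Y\|P)\le2^l\mathcal I$. Each value of $l$ has probability at most $2^{1-l}$. By Hölder's inequality and (5), the expectation is at most
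$$C\tau^{1/p}\sqrt{\mathcal I}\,\sum_{l\ge0}2^{-3l/4}\,2^{l/2}\le C\tau^{1/p}\sqrt{\mathcal I}.\qquad∎$$

**Lemma 5 (Refinement).** *Let $\mathcal W$ be a set of at most $e^N$ tensors in the unit ball, where $N\ge1$. There is a randomized rule that maps $m$ i.i.d. samples to $\hat W\in\mathcal W$ such that, for every source with mean $T$ and $\mathbb E\|y\|^2\le1$,*
$$\mathbb E\|T-\hat W\|^2-\min_{W\in\mathcal W}\|T-W\|^2\le C\sqrt{N^{1-1/p}/m}.\tag{6}$$

*Proof.* First add independent isotropic Gaussian noise of total variance one to every response. The resulting laws are sources with the same means, and they have Lebesgue densities.

Randomized rules now form a convex, weak-$*$ compact subset of $(L^\infty)^{\mathcal W}$. For each source, the left side of (6) is a continuous affine function of the rule. By the minimax theorem and compactness, it suffices to prove (6) on average for each finitely supported prior on sources, with a rule that may depend on the prior.

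Fix such a prior. Let $T$ be the random mean and $W$ a nearest member of $\mathcal W$. Let $H_i$ denote the first $i$ samples. Our rule chooses $i$ uniformly from $\{0,\dots,m-1\}$ and draws $\hat W$ from the posterior of $W$ given $H_i$. Then $\hat W$ and $W$ have the same law. For a given $i$, the expected excess error is therefore
$$2\,\mathbb E\langle T,W-M_0\rangle,\qquad M_0=\mathbb E[W\mid H_i].\tag{7}$$

For the analysis only, introduce independent Gaussian tensors $G_1,G_2,\dots$ and put
$$Y_t=(W+G_1,\dots,W+G_t),\qquad M_t=\mathbb E[W\mid H_i,Y_t].$$
If $\bar G_t$ is the average of $G_1,\dots,G_t$, then
$$W-M_t=\mathbb E[\bar G_t\mid H_i,Y_t]-\bar G_t .$$
Conditionally on $H_i$, this tensor is $(2/\sqrt t)$-subgaussian. In particular $M_t\to W$ in $L^2$.

Set $\xi_1=M_1-M_0$ and $\xi_t=M_t-M_{t/2}$ for $t=2,4,8,\dots$. These increments sum to $W-M_0$. Conditionally on $H_i$, each $\xi_t/5$ is a function of $Y_t$, has norm at most one, and is $t^{-1/2}$-subgaussian. For $t=1$ the last property is Hoeffding's lemma.

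Apply Lemma 4 conditionally on $H_i$, taking $P_Y$ to be the law of the next sample given $(H_i,Y_t)$. Its mean is $\mathbb E[T\mid H_i,Y_t]$. By Jensen's inequality,
$$\mathbb E\langle T,\xi_t\rangle\le Ct^{-1/(2p)}\sqrt{I(Y_t;H_{i+1}\mid H_i)},$$
where $I$ is mutual information. The chain rule and data processing give
$$\sum_{i=0}^{m-1}I(Y_t;H_{i+1}\mid H_i)=I(Y_t;H_m)\le I(Y_t;W)\le\min(N,t).$$
The last step uses $|\mathcal W|\le e^N$ and the bound $I(W;W+G_1)\le\mathbb E\|W\|^2/2$. Averaging (7) over $i$, we obtain at most
$$\frac C{\sqrt m}\sum_{t=1,2,4,\dots}t^{-1/(2p)}\sqrt{\min(N,t)}\le C\sqrt{N^{1-1/p}/m}.$$
Here the terms decay geometrically on both sides of $t=N$. ∎

### 2.6 Putting the Pieces Together

Choose $K$ with $2K^{-(1-1/p)}\le1/2$, and take $N_0\ge K$ as in Lemma 3.

**Algorithm 1: $\mathrm{Learn}(\mathcal F,N,\epsilon)$.**

1. If $N<N_0$, obtain $B_0$ from Lemma 1(a). Otherwise, construct $\mathcal F'$ by Lemma 3 and run $\mathrm{Learn}(\mathcal F',N/K,1)$ twice independently. Obtain $B_0$ by applying Lemma 1(a) to the two outputs.
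2. Compute $D$ from Lemma 1(b) with $B=B_0$. If $D=0$, return $B_0$. Otherwise let $R$ be the least power of two that is at least $2D/c_0$.
3. Apply Lemma 5 to
$$\mathcal W=\{(B-B_0)/R:\ B\in\mathcal F,\ \|B-B_0\|\le R\},$$
using $CN^{1-1/p}/\epsilon^2$ transformed samples $(x,(y-B_0[x])/R)$. Return $B_0+R\hat W$.

*Proof of Theorem 1.* We use induction on the recursion depth. Thinning fails with probability at most $0.01$. Both recursive calls fail with probability at most $0.01$. Outside these events and a failure of Lemma 1(a), we have $\|A-B_0\|\le C\sigma$. This constant does not depend on the depth, because the recursive calls have the guarantee of the theorem with $\epsilon=1$. The same bound holds when $N<N_0$.

Suppose Lemma 1(b) also succeeds. If $D=0$, then $B_0=A$. Otherwise
$$2(\|A-B_0\|+\nu)\le R\le C\sigma .$$
So the transformed samples satisfy the hypothesis of Lemma 5. Also $\|B^*-B_0\|\le2\|A-B_0\|\le R$, so $B^*$ remains a candidate. The excess squared error is nonnegative, and its expectation is at most $\epsilon\sigma^2/100$ if the constant in step 3 is large enough. Markov's inequality finishes the accuracy proof. The total failure probability is below $1/10$.

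The number of samples used with $\epsilon=1$ satisfies $m(N)\le2m(N/K)+CN^{1-1/p}$. Hence $m(N)=O(N^{1-1/p})$. A smaller $\epsilon$ affects only step 3 of the top call. All samples can be drawn in advance, so the queries are non-adaptive. ∎

## 3 Bounds for Infinite Families

Theorem 1 applies to any family with an $\alpha$-net of size $\Gamma\ge3$. With $O((\log\Gamma)^{1-1/p}/\epsilon^2)$ exact queries, it gives error at most $(1+\epsilon)(\mathrm{OPT}+\alpha)$. For linear families we remove the additive term by using a different sketch.

**Lemma 6 (Sparse grid sketch).** *For $s\ge2$ there is a random linear map $\Psi$ on tensors such that*
$$\mathbb E\langle(\Psi-I)X,W\rangle^2\le\|X\|^2\|W\|^2/s\qquad\text{for all }X,W.$$
*The tensor $\Psi X$ can be computed in polynomial time from $O(s^{1-1/\rho}\log^{3k}(2s))$ non-adaptive queries to $X$. If $\mathcal Q$ consists of all sets of size $j<k$, then $O(s^{1-j/k})$ queries suffice.*

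*Proof.* Draw independent Gaussian vectors $x_{a,i}\in\mathbb R^{n_a}$. For $t\ge0$, set
$$E_{a,t}=2^{-t}\sum_{i\le2^t}x_{a,i}x_{a,i}^{\mathsf T},\qquad \Delta_{a,t}=E_{a,t}-E_{a,t-1},\qquad E_{a,-1}=0 .$$
For $t\ge1$, we have $\Delta_{a,t}=2^{-t}\sum_{i\le2^t}\pm(x_{a,i}x_{a,i}^{\mathsf T}-I)$, with half of the signs positive. For $l\in\mathbb Z_{\ge0}^k$, let $|l|=\sum_al_a$ and $\Delta_l=\bigotimes_a\Delta_{a,l_a}$.

Expand $\langle\Delta_lX,W\rangle$ as $2^{-|l|}$ times a sum of $2^{|l|}$ terms. These terms are orthogonal in $L^2$, since two distinct terms differ in a mode with independent centered factors. Each term is a signed sum of at most $2^k$ expressions $\langle X_S(x),W_S(x)\rangle$. Fact 1 therefore gives
$$\mathbb E\langle\Delta_lX,W\rangle^2\le C2^{-|l|}\|X\|^2\|W\|^2 .$$
Thus $\sum_l\langle\Delta_lX,W\rangle$ converges absolutely in $L^2$. Its value is $\langle X,W\rangle$, since $E_{a,t}\to I$. For $\Psi=\sum_{l\in\mathcal H}\Delta_l$ and unit $X,W$, the root mean square error is at most
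$$C\sum_{l\notin\mathcal H}2^{-|l|/2}.\tag{8}$$

Put $l^*=\max_{S\in\mathcal Q}\sum_{a\in S}l_a$. Leaving a maximizing set open, we can compute $\Delta_lX$ from $2^{|l|-l^*}$ queries. The first description in (1) gives $l^*\ge|l|/\rho$.

**General models.** Take $\mathcal H=\{l:|l|\le L\}$. Then (8) is $O(L^{k-1}2^{-L/2})$, and the cost is $O(L^k2^{L(1-1/\rho)})$. Choose $2^L$ of order $s\log^{2k-2}(2s)$.

**All sets of size $j$.** Put $e(l)=l^*-(j/k)|l|$ and take $\mathcal H=\{l:|l|\le L+e(l)\}$. The function $e$ is constant on lines parallel to $(1,\dots,1)$, and
$$e(l)\ge(\max_al_a-\min_al_a)/k .$$
Hence the sum of $2^{-ce}$ over these lines converges for every $c>0$.

Sum geometrically along each line. Its contribution to (8) is $O(2^{-(L+e)/2})$. Since $|l|-l^*=(1-j/k)|l|-e$, its contribution to the cost is $O(2^{(1-j/k)L-(j/k)e})$. So the total error is $O(2^{-L/2})$ and the total cost is $O(2^{(1-j/k)L})$. Choose $2^L$ of order $s$.

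In both cases $|l|\le kL$ on $\mathcal H$, so the computation takes polynomial time. ∎

*Proof of Theorem 2.* If $\rho=1$, then $[k]\in\mathcal Q$ and one query reads $A$. Otherwise choose $K$ with $2K^{-(1-1/\rho)}\le1/2$. We treat $q$ as an upper bound on the dimension and return zero when $q<1$. Let $\Pi$ be the orthogonal projection onto $\mathcal F$, and let $B^*=\Pi A$. Summing Lemma 6 over an orthonormal basis gives
$$\mathbb E\|\Pi(\Psi-I)X\|^2\le(q/s)\|X\|^2 .\tag{9}$$

**Thinning.** Take $s=1000Kq$, and let $G$ be the restriction of $\Pi\Psi$ to $\mathcal F$. By (9) and Markov's inequality, with probability at least $0.99$,
$$\|G-I\|_{\mathsf F}^2\le\frac q{4K},\qquad\|\Pi\Psi(A-B^*)\|\le\mathrm{OPT}.$$
The second bound uses $\Pi(A-B^*)=0$. Let $B_0\in\mathcal F$ minimize $\|\Pi\Psi(A-B)\|$. Then $\|G(B_0-B^*)\|\le2\,\mathrm{OPT}$.

Let $\mathcal F'$ be the span of the right singular vectors of $G$ with singular value below $1/2$. Each such vector $v$ has $\|(G-I)v\|\ge1/2$, so $\dim\mathcal F'\le q/K$. If this dimension bound fails, we use $\{0\}$ instead. The component of $B^*-B_0$ orthogonal to $\mathcal F'$ has norm at most $4\,\mathrm{OPT}$. Hence $A-B_0$ is within $5\,\mathrm{OPT}$ of $\mathcal F'$.

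**Recursion.** Run the algorithm twice on $(A-B_0,\mathcal F')$ with $\epsilon=1$. Add $B_0$ to the outputs and select one by Lemma 1(a). With overall probability at least $0.97$, this gives $B_1\in\mathcal F$ with $\|A-B_1\|\le C\,\mathrm{OPT}$.

**Refinement.** Draw an independent sketch $\Psi'$ with $s=Cq/\epsilon$, and return $\tilde B=B_1+\Pi\Psi'(A-B_1)$. Then
$$\|A-\tilde B\|^2=\mathrm{OPT}^2+\|\Pi(\Psi'-I)(A-B_1)\|^2 .$$
By (9), the last term is at most $\epsilon\,\mathrm{OPT}^2$ with probability at least $0.99$.

The query costs of the recursion levels decrease geometrically, and there are $O(q)$ calls in total. The query vectors depend only on the dimension bounds, $\epsilon$ and the random choices. Queries to $A-B_0$ are simulated by queries to $A$. So the algorithm is non-adaptive and has the stated costs. ∎

## 4 Lower Bounds

All hard instances use a shape determined by the dual program in (1). Let $u$ be an optimal solution. For an integer $L\ge0$, put
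$$r=2^L,\qquad n_a=2^{\lfloor u_aL\rfloor},\qquad d=\prod_an_a .$$
Every response has at most $r$ entries, and $2^{-k}r^\rho\le d\le r^\rho$. Thus $d/r\ge cd^{1-1/\rho}$. By varying $L$, we can place $d$ within a constant factor below any prescribed number that is at least one.

A query reveals the projection of $A$ onto a subspace of dimension at most $r$. Suppose $A$ is Gaussian, and let $\Sigma$ project onto the span of all revealed subspaces. By successive Gaussian conditioning, the conditional law of $A$ given the transcript is Gaussian with covariance $I-\Sigma$. For any orthogonal projection $\Pi$ and any output $\tilde B$, Fact 1 and Markov's inequality then show that, with probability at least $0.98$,
$$\|\Pi(A-\tilde B)\|^2\ge c\operatorname{tr}\big(\Pi(I-\Sigma)\big),\qquad\|A\|^2\le100d .\tag{10}$$

*Proof of Theorem 3(a).* Let $\mathcal F$ be a $(c'\sqrt d/\gamma)$-net of the ball of radius $10\sqrt d$. A volume bound gives $\log|\mathcal F|\le Cd\log\gamma$, so we may take $d$ of order $N/\log\gamma$. After at most $d/(2r)$ queries, $\operatorname{tr}(I-\Sigma)\ge d/2$. For small $c'$, (10) with $\Pi=I$ gives $\|A-\tilde B\|>\gamma\,\mathrm{OPT}$. ∎

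*Proof of Theorem 3(b).* We use Assouad's method [Tsy09]. Take $d\le N$ of order $N$, and let $\mathcal F=\{\theta/\sqrt d:\theta\in\{\pm1\}^d\}$. Put $A=a\theta/\sqrt d$, where $a=10\epsilon$ and $\theta$ is uniform. Let $Z$ have independent $\mathcal N(0,1/d)$ entries.

Query $t$ observes a projection $\Pi_t(A+Z)$ of rank at most $r$. Flipping $\theta_i$ changes the law of the transcript by KL divergence
$$2a^2\sum_{t\le m}\mathbb E_\theta\|\Pi_te_i\|^2,$$
where $e_i$ is the $i$th coordinate tensor. The average over $i$ is at most $2a^2mr/d$. If $m\le cd/(ra^2)$, Pinsker's inequality bounds the average total variation distance by $1/5$.

The expected fraction of incorrect output signs is then at least $2/5$. With probability at least $1/4$, this fraction is at least $1/5$. In that case the excess squared error is at least $4a/5=8\epsilon$, whereas $\epsilon(\mathrm{OPT}+\nu)^2\le4\epsilon$. ∎

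*Proof of Theorem 3(c).* We construct a subspace that no small set of queries nearly spans. Let $m=\lfloor c_1d/r\rfloor$, and assume $m\ge1$. If $m=0$, the argument below applies with $\Sigma=0$ and any $q$-dimensional subspace.

Every tensor in the span of $m$ revealed subspaces is a sum of at most $m$ terms of each form
$$\Big(\bigotimes_{a\notin S}x_a\Big)\otimes Y,\qquad S\in\mathcal Q,$$
where $Y$ is an arbitrary tensor on the modes in $S$. Since $n_a\le r$, all such sums lie in the image of one polynomial map of degree at most $k$ in $v\le2^k(k+1)rm$ variables.

By Warren's theorem, in the form given in [Alo95], $d$ polynomials of degree at most $k$ in $v\le d$ variables have at most $(8ekd/v)^v$ sign vectors in $\{-1,0,1\}^d$. For small $c_1$ this is at most $e^{d/16}$.

Choose $W\in\{\pm1\}^d$ uniformly. Multiply it entrywise by the rows of a Hadamard matrix, which exists because $d$ is a power of two. The resulting tensors $W_1,\dots,W_d$ are orthogonal, and each is uniformly distributed. By Hoeffding's inequality, $W_i$ differs from a given sign vector in at most $d/4$ positions with probability at most $e^{-d/8}$. For large $d$ we can therefore fix $W$ so that every $W_i$ differs from every one of our sign vectors in more than $d/4$ positions.

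Every unit tensor $X$ in the range of $\Sigma$ now satisfies $\|W_i/\sqrt d-X\|^2\ge1/4$. Hence $\|\Sigma W_i\|/\sqrt d\le7/8$. Let $\mathcal F=\operatorname{span}(W_1,\dots,W_q)$, with orthogonal projection $\Pi$. Then $\operatorname{tr}(\Pi(I-\Sigma))\ge q/5$ for every transcript of $m$ queries.

Take $d$ within a constant factor below $c_2q/\epsilon$. For small $\epsilon$, this $d$ is large and at least $q$. If $c_2$ is small, then (10) gives
$$\|A-\tilde B\|^2-\mathrm{OPT}^2=\|\Pi(A-\tilde B)\|^2\ge cq>300\epsilon d\ge\big((1+\epsilon)^2-1\big)\mathrm{OPT}^2 .$$
So more than $c_1d/r=\Omega((q/\epsilon)^{1-1/\rho})$ queries are necessary. ∎

The proofs of (a) and (b) use only the number of entries in a response. They remain valid if the closed modes may be contracted with an arbitrary tensor. That extra power therefore does not change the exponent for finite families.

## 5 Open Problems

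For finite families, we do not know whether $p=\rho$ is possible in every query model. The loss comes from the factor $r^{k\eta}$ in Theorem 4. We have also not determined the dependence on $\epsilon$ for finite families with exact queries. Theorem 3(b) shows that $\epsilon^{-2}$ is necessary with noise, but exact responses may allow a smaller power.

Our constants grow quickly with $k$, and we have not tried to optimize them. It would be useful to replace the minimax rule in Lemma 5 by an efficient procedure for families with succinct descriptions. Finally, our bounds concern the hardest family of a given size or dimension. A characterization for each individual tensor family remains open.

## References

* [A+25] N. Amsel, P. Avi, T. Chen, F. D. Keles, C. Hegde, C. Musco, C. Musco, D. Persson. Query efficient structured matrix learning. arXiv:2507.19290.
* [AAV18] A. Asadi, E. Abbe, S. Verdú. Chaining mutual information and tightening generalization bounds. NeurIPS, 2018.
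* [ACCG26] N. Alger, B. Christierson, P. Chen, O. Ghattas. Tucker tensor train Taylor series. arXiv:2603.21141.
* [ACG20] N. Alger, P. Chen, O. Ghattas. Tensor train construction from tensor actions, with application to compression of large high order derivative tensors. arXiv:2002.06244.
* [AGM13] A. Atserias, M. Grohe, D. Marx. Size bounds and query plans for relational joins. SIAM J. Comput., 2013.
* [Alo95] N. Alon. Tools from higher algebra. In *Handbook of Combinatorics*, 1995.
* [BDKP15] S. Bubeck, O. Dekel, T. Koren, Y. Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. COLT, 2015.
* [CEMT25] C. Camaño, E. Epperly, R. Meyer, J. Tropp. Faster linear algebra algorithms with structured random matrices. arXiv:2508.21189.
* [CGFS86] F. Chung, R. Graham, P. Frankl, J. Shearer. Some intersection theorems for ordered sets and graphs. J. Combin. Theory A, 1986.
* [CW01] A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. Math. Res. Lett., 2001.
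* [Eld13] R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. Geom. Funct. Anal., 2013.
* [Fin92] H. Finner. A generalization of Hölder's inequality and some probability inequalities. Ann. Probab., 1992.
* [GO26] E. Gallmeier, S. Otto. Efficient approximation of structured linear operators using randomized one-sided queries. arXiv:2610.07513.
* [GOS10] S. Goreinov, I. Oseledets, D. Savostyanov. Wedderburn rank reduction and Krylov subspace method for tensor approximation. Part 1: Tucker case. arXiv:1004.1986.
* [HNT16] A.-L. Haji-Ali, F. Nobile, R. Tempone. Multi-index Monte Carlo: when sparsity meets sampling. Numer. Math., 2016.
* [Jan97] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.
* [LW94] N. Littlestone, M. Warmuth. The weighted majority algorithm. Inform. and Comput., 1994.
* [MR26] C. Musco, I. Ramesh. Nearly instance optimal sparse matrix approximation from matrix-vector products. arXiv:2606.12179.
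* [Pis81] G. Pisier. Remarques sur un résultat non publié de B. Maurey. Séminaire d'Analyse Fonctionnelle, 1980–81.
* [RV16] D. Russo, B. Van Roy. An information-theoretic analysis of Thompson sampling. JMLR, 2016.
* [Smo63] S. Smolyak. Quadrature and interpolation formulas for tensor products of certain classes of functions. Dokl. Akad. Nauk SSSR, 1963.
* [Tsy09] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
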